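# Partial regularity for optimal transport with $p$-cost at fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldman and Koch proved partial regularity of optimal maps for costs of $p$-type away from the fixed points of the map, and left the fixed points open. We show that for all their costs the map is pointwise $C^{1,\alpha}$ almost everywhere, fixed points included. For the cost $|x-y|^p$ in the plane, the map is a locally bi-Lipschitz homeomorphism between open sets of full measure when $1<p<2$. The same holds in higher dimensions whenever a gradient estimate for $p'$-harmonic functions does. For every $p>2$ and $d\ge2$, partial regularity is false: for smooth densities, the closure of the discontinuity set can have positive measure. For $p<2$, Lipschitz regularity cannot be improved to $C^1$.

## 1. Introduction

Let $d\ge2$, $1<p<\infty$, $q=p/(p-1)$ and $0<\alpha<1$. As in [GK], we consider costs $c(y-x)$, where $c\in C^1(\mathbb R^d)\cap C^{2,\alpha}_{\rm loc}(\mathbb R^d\setminus\{0\})$ is convex, $c(0)=0$, $\nabla c(0)=0$, and
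$$
\begin{aligned}
\langle\nabla c(z)-\nabla c(z'),z-z'\rangle&\ge\Lambda^{-1}(|z|+|z'|)^{p-2}|z-z'|^2,\\
|\nabla c(z)-\nabla c(z')|&\le\Lambda(|z|+|z'|)^{p-2}|z-z'|.
\end{aligned}\tag{A}
$$
The *$p$-cost* is $c(z)=|z|^p/p$.

Let $\rho_0,\rho_1\in C^\alpha(\mathbb R^d)$ be nonnegative integrable densities with equal mass and finite transport cost, and put $\Omega_i=\{\rho_i>0\}$. Let $\pi=(\mathrm{id},T)_\#\rho_0$ be optimal. For the $p$-cost, $T$ exists, is unique, and is injective outside a null set [GM]. Regularity statements refer to a suitable representative of $T$.

### Previous results

For the quadratic cost, Figalli and Kim [FK] proved that $T$ is a $C^{1,\alpha}$ diffeomorphism between open sets of full measure. See [GO] for a variational proof and [CLLLW] for the dimension of the singular set. De Philippis and Figalli [DF] extended partial regularity to nondegenerate costs, and Otto, Prod'homme and Ried [OPR] gave a quantitative version.

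For $p\ne2$ the cost is degenerate or singular on the diagonal. Beyond the perturbative results of [CGN], the best partial regularity result I know is the following.

**Theorem (Goldman–Koch [GK]).** *Under (A), $T$ is a $C^{1,\alpha}$ diffeomorphism on an open set containing almost every point of $\{x\in\Omega_0:T(x)\ne x\}$.*

They leave $\varepsilon$-regularity and partial regularity at fixed points as an open problem. Harmonic approximation for $p$-costs is due to Koch [K]. Goldman, Koch and Trevisan [GKT] recently developed a large-scale regularity theory for $p\ge2$, which applies at scales above the size of the displacement. Gutiérrez and Montanari [GuM] studied almost everywhere differentiability for homogeneous costs with $p\ge2$.

### New results

**Theorem 1.** *Assume (A). If $x_0\in\Omega_0$ is a Lebesgue density point of $\{T=\mathrm{id}\}$, then there is $C$ such that*
$$|T(x)-x|\le C|x-x_0|^{1+\alpha}\qquad\text{for all $x$ near $x_0$.}$$
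*Together with [GK], this shows that $T$ is pointwise $C^{1,\alpha}$ at almost every point of $\Omega_0$.*

For $p<2$, consider the following property of the operator $\Delta_qh=\operatorname{div}(|\nabla h|^{q-2}\nabla h)$.

**(H)** There are $\beta_1\in(p-1,1)$ and $C$ such that $[\nabla h]_{C^{\beta_1}(B_{1/2})}\le C\sup_{B_1}|h|$ whenever $\Delta_qh=0$ in $B_1\subset\mathbb R^d$.

Property (H) holds for $d=2$ and every $p\in(1,2)$ [ATU, Proposition 2]. In general it is equivalent to the "$C^{p'}$ conjecture" for $\Delta_q$ [MWZ2, Theorem 2.2]. By the preprints [LL, MWZ1], it therefore holds in each dimension for $p$ close to $2$ and for $p$ close to $1$.

**Theorem 2.** *Consider the $p$-cost with $1<p<2$. Suppose that $d=2$ or, more generally, that (H) holds.*

*(a) There are open sets $X'\subset\Omega_0$ and $Y'\subset\Omega_1$ with $|\Omega_0\setminus X'|=|\Omega_1\setminus Y'|=0$ such that $T:X'\to Y'$ is a locally bi-Lipschitz homeomorphism. It is locally $C^{1,\alpha}$ on $X'\cap\{T\neq\mathrm{id}\}$.*

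*(b) For every $\eta\in(0,1)$ there is $\varepsilon=\varepsilon(\eta,d,p,\alpha)>0$ with the following property. Suppose that $\|\rho_i-1\|_{C^\alpha(B_4)}\le\varepsilon$ for $i=0,1$, and that $|y-x|\le\varepsilon$ for all $(x,y)\in\operatorname{spt}\pi$ with $x\in B_3$ or $y\in B_3$. Then $T-\mathrm{id}$ is $\eta$-Lipschitz in $B_1$.*

**Theorem 3.** *Consider the $p$-cost with $p\ne2$, in any dimension $d\ge2$. Let $K\subset(0,1)^2$ be compact and nowhere dense, and let $k\in\mathbb N$ and $\varepsilon>0$. There are densities $\rho_0,\rho_1\in C_c^\infty(\mathbb R^d)$, with $\rho_1=1$ and $\rho_0>0$ on $[0,1]^d$ and $\|\rho_0-\rho_1\|_{C^k}\le\varepsilon$, such that on every open set meeting $K\times[0,1]^{d-2}$:*

- *if $p>2$, $T$ has no continuous representative;*
- *if $p<2$, $T$ has no $C^1$ representative.*

The measure of $K$ can be arbitrarily close to $1$. Thus the full-measure set in Theorem 1 cannot in general be replaced by an open set on which $T$ is $C^1$. In the plane, the answer to the partial regularity problem for the $p$-cost is as follows.

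| Exponent | Regularity on an open set of full measure |
|---|---|
| $1<p<2$ | locally bi-Lipschitz; $C^1$ can fail |
| $p=2$ | $C^{1,\alpha}$ [FK] |
| $p>2$ | even continuity can fail |

The case not settled here is Theorem 2 for $d\ge3$ and those $p\in(1,2)$ for which (H) is unknown. Theorems 1 and 3, and Theorem 2 in the plane, do not depend on [LL, MWZ1, MWZ2].

The positive results use that one Kantorovich potential is a subsolution, and the other a supersolution, of an equation of $q$-Laplace type. The counterexample for $p>2$ uses an exact planar identity: a continuous area-preserving optimal map, parametrized by its midpoints, is generated by a $q$-harmonic function.

## 2. Potentials and a displacement bound

In this section $c$ satisfies (A), and $\pi$ is an optimal plan of finite cost between any two integrable densities. Put $a=\nabla c^*=(\nabla c)^{-1}$. By (A), $Da(\xi)\simeq|\xi|^{q-2}I$ for $\xi\ne0$. For the $p$-cost, $a(\xi)=|\xi|^{q-2}\xi$.

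### Potentials

By cyclical monotonicity [GM], there are $\varphi:\mathbb R^d\to(-\infty,\infty]$ and $\psi:\mathbb R^d\to[-\infty,\infty)$ with
$$\varphi(x)=\sup_y\{\psi(y)-c(y-x)\},\qquad\psi(y)=\inf_x\{\varphi(x)+c(y-x)\},$$
such that $\operatorname{spt}\pi$ lies in the closed set $\Gamma=\{(x,y):\psi(y)-\varphi(x)=c(y-x)\}$. Let $F=\{x:(x,x)\in\Gamma\}$.

We use shifted costs, as in [GKT]. For $\xi\in\mathbb R^d$ write $b=a(\xi)$ and
$$
\begin{gathered}
c_\xi(z)=c(b+z)-c(b)-\xi\cdot z,\\
\varphi_\xi(x)=\varphi(x)-\xi\cdot x,\qquad\psi_\xi(y)=\psi(y+b)-\xi\cdot y-c(b).
\end{gathered}
$$
Then $\psi_\xi(y)-\varphi_\xi(x)\le c_\xi(y-x)$, with equality exactly when $(x,y+b)\in\Gamma$. In particular, the *gap* $g_\xi=\varphi_\xi-\psi_\xi$ is nonnegative.

Call $z$ a *forward $\xi$-deviation at $x$* if $(x,x+b+z)\in\Gamma$, and a *backward* one if $(x-z,x+b)\in\Gamma$. For $t\in[0,1]$, the inequality $c_\xi((1-t)z)\le(1-t)c_\xi(z)$ gives, in these two cases respectively,
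$$t\,c_\xi(z)\le\varphi_\xi(x+tz)-\varphi_\xi(x),\qquad t\,c_\xi(z)\le\psi_\xi(x)-\psi_\xi(x-tz).\tag{2.1}$$

For $\xi=0$, the first inequality holds up to an error $1$ if $x+z$ attains the supremum defining $\varphi(x)$ up to an error $1$. Since $c$ is superlinear, this supremum can locally be restricted to a bounded set wherever $\varphi$ is locally bounded. On such an open set, therefore:

- $\varphi$ is locally Lipschitz, and forward deviations exist and are locally bounded;
- at a point $x$ of differentiability, the only pair in $\Gamma$ over $x$ has $y=T(x)=x+a(\nabla\varphi(x))$;
- if $T$ has a continuous representative, then $\varphi\in C^1$ and $\Gamma$ is the graph of that representative over this set.

The analogous statements hold for $\psi$, with $x=y-a(\nabla\psi(y))$.

For $L>0$ define the increasing function
$$m_\xi(L)=(|\xi|+L)^{q-2}L.$$
Assumption (A) gives $c_\xi(z)\simeq(|b|+|z|)^{p-2}|z|^2$. Distinguishing $L\le|\xi|$ from $L\ge|\xi|$, we see that $c_\xi(z)\simeq L|z|$ when $|z|=m_\xi(L)$. Hence, for each constant $N$,
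$$
\begin{aligned}
c_\xi(z)\le NL|z|&\ \Longrightarrow\ |z|\le C_Nm_\xi(L),\\
|z|\le Nm_\xi(L)&\ \Longrightarrow\ c_\xi(z)\le C_NLm_\xi(L).
\end{aligned}\tag{2.2}
$$
If $z$ is a forward and $z'$ a backward deviation at $x$, then
$$g_\xi(x)\le\psi_\xi(x+z)-\varphi_\xi(x-z')\le c_\xi(z+z')\le C_0\max\{c_\xi(z),c_\xi(z')\}.\tag{2.3}$$

### Differential inequalities

The next lemma is an infinitesimal form of McCann's interpolation inequality [Mc].

**Lemma 2.1.** *Suppose that on an open set $U$ the potentials are locally bounded and $\rho_0,\rho_1>0$ a.e. Suppose also that $|\log(\rho_0(x)/\rho_1(y))|\le\delta$ for $\pi$-a.e. $(x,y)$ with $x\in U$ or $y\in U$. Then, weakly in $U$,*
$$\operatorname{div}a(\nabla\varphi)\ge-\delta,\qquad\operatorname{div}a(\nabla\psi)\le\delta.$$

*Proof.* Put $u=a(\nabla\varphi)$ and $T_t=\mathrm{id}+tu$. On a small ball around a point of $U\setminus F$, the supremum defining $\varphi$ can be restricted to a compact set at positive distance from that ball. So $\varphi$ is locally semiconvex in $U\setminus F$. By Alexandrov's theorem, almost everywhere in $U\setminus F$,
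$$DT=D^2c(u)^{-1}\big(D^2c(u)+D^2\varphi\big).$$
The second factor is nonnegative because $x$ minimizes $\varphi+c(T(x)-\cdot)$. Thus $DT$ has nonnegative real eigenvalues. Almost everywhere on $F\cap U$ we have $u=0$, and the approximate differential of $T$ is $I$.

We use the area formula for approximately differentiable maps. For compact subsets $A$ of a set of full measure in $U$,
$$\int_A\rho_0\le\int_{T(A)}\rho_1\le\int_A\rho_1(T)\det DT\le e^\delta\int_A\rho_0\det DT.$$
Therefore $\det DT_t\ge(\det DT)^t\ge e^{-\delta t}$ a.e., for $0<t<1$.

The map $T_t$ is injective. Indeed, if $x+tu=x'+tu'$, cyclical monotonicity reads
$$c(u)+c(u')\le c((1-t)u+tu')+c(tu+(1-t)u'),$$
and strict convexity forces $u=u'$.

For $0\le f\in C_c^\infty(U')$ with $U'\Subset U$, we conclude that $\int_{U'}f(x+tu)\,dx\le e^{\delta t}\int f$. Differentiating at $t=0$ gives $\int\nabla f\cdot u\le\delta\int f$. Exchanging the marginals gives the inequality for $\psi$. ∎

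Put
$$a_{\xi,L}(e)=\frac{a(\xi+Le)-a(\xi)}{m_\xi(L)}.$$

**Lemma 2.2.** *Suppose that $\xi=0$ or that $c$ is the $p$-cost. There are $\beta_0\in(0,1)$ and $C$, independent of $\xi$ and $L$, such that every $w\in W^{1,q}(B_1)$ with $|w|\le1$ and $|\operatorname{div}a_{\xi,L}(\nabla w)|\le1$ satisfies $\|w\|_{C^{1,\beta_0}(B_{1/2})}\le C$.*

*Proof.* The fields $a_{0,L}$ satisfy $Da_{0,L}(e)\simeq|e|^{q-2}I$ uniformly in $L$. For them the statement is Tolksdorf's interior estimate [To, Theorem 1].

For the $p$-cost, $a_{\xi,L}=a_{\zeta,1}$ with $\zeta=\xi/L$. The function $W=(w+\zeta\cdot x)/(1+|\zeta|)$ satisfies $|W|\le1$ and $|\Delta_qW|\le1$, so it is bounded in $C^{1,\beta_0}(B_{3/4})$. This settles the case of bounded $\zeta$.

For large $|\zeta|$, the function $w/(1+|\zeta|)$ is uniformly small and bounded in $C^{1,\beta_0}(B_{3/4})$. By interpolation, $|\nabla w|\le|\zeta|/2$ there. Then $a_{\zeta,1}(\nabla w)=A\nabla w$, where
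$$A=(1+|\zeta|)^{2-q}\int_0^1Da(\zeta+t\nabla w)\,dt$$
is uniformly elliptic and bounded in $C^{\beta_0}$. The Schauder estimate [GT, Theorem 8.32] finishes the proof. ∎

### Flatness

We say that the potentials are **$(\xi,L,\delta)$-flat on $B_r(x_0)$** if
$$\sup_{B_r(x_0)}\varphi_\xi-\inf_{B_r(x_0)}\psi_\xi\le Lr,$$
and if $\operatorname{div}a(\nabla\varphi)\ge-\delta$ in $B_r(x_0)$ and $\operatorname{div}a(\nabla\psi)\le\delta$ in $B_r(x_0+b)$.

The next lemma is in the spirit of the Lewy–Stampacchia inequality.

**Lemma 2.3.** *Assume $(\xi,L,\delta)$-flatness on $B_r$. Let $R<r$ and $\tau(R)=\sup_{B_R}g_\xi$. There is $v\in W^{1,q}(B_R)$ such that, with $v_\xi=v-\xi\cdot x$,*
$$|\operatorname{div}a(\nabla v)|\le\delta,\qquad\psi_\xi\le\varphi_\xi\le v_\xi\le\psi_\xi+\tau(R)\quad\text{in }B_R.$$

*Proof.* Minimize $\int_{B_R}c^*(\nabla v)+\delta|v-\varphi|$ over $\varphi+W_0^{1,q}(B_R)$. The minimizer satisfies $\operatorname{div}a(\nabla v)=\delta\sigma$, where $|\sigma|\le1$ and $\sigma=\operatorname{sign}(v-\varphi)$ on $\{v\ne\varphi\}$. Testing with $f=(\varphi-v)_+$ gives
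$$\int(a(\nabla\varphi)-a(\nabla v))\cdot\nabla f\le0,$$
so $f=0$.

Next let $\hat\psi=\psi(\cdot+b)-c(b)+\tau(R)$, so that $\hat\psi\ge\varphi$. The function $f=(v-\hat\psi)_+$ lies in $W^{1,q}_0(B_R)$, and $\sigma=1$ where $f>0$. Hence $\int(a(\nabla v)-a(\nabla\hat\psi))\cdot\nabla f\le0$, and again $f=0$. ∎

**Proposition 2.4.** *Suppose that $\xi=0$ or that $c$ is the $p$-cost. Assume $(\xi,L,\delta)$-flatness on $B_r$, with $\delta r\le m:=m_\xi(L)$. Then $g_\xi\le CLm$ in $B_{r/2}$, and every $\xi$-deviation $z$ at a point of $B_{r/2}$ satisfies $|z|\le Cm$.*

*Proof.* Let $r/2\le R'<R<r$, $s=R-R'$ and $L'=Lr/s$. Take $v$ from Lemma 2.3. The values of $v_\xi$ lie in an interval of length $2Lr$, with midpoint $k$, say. For $x\in B_{R'}$, apply Lemma 2.2, with parameters $(\xi,L')$, to $(v_\xi(x+s\,\cdot)-k)/(Lr)$. This gives
$$|\nabla v_\xi|\le CL'\quad\text{in }B_{s/2}(x).$$

We claim that each deviation $z$ at $x$ satisfies
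$$c_\xi(z)\le CL'|z|+\tau(R)-g_\xi(x).\tag{2.4}$$
If $|z|\ge s/2$, this follows from (2.1) with $t=s/(2|z|)$. If $|z|<s/2$ and $z$ is forward, then
$$c_\xi(z)=\psi_\xi(x+z)-\psi_\xi(x)-g_\xi(x)\le v_\xi(x+z)-v_\xi(x)+\tau(R)-g_\xi(x).$$
If $|z|<s/2$ and $z$ is backward, then
$$c_\xi(z)=\varphi_\xi(x)-\varphi_\xi(x-z)-g_\xi(x)\le v_\xi(x)-v_\xi(x-z)+\tau(R)-g_\xi(x).$$
This proves (2.4).

By (2.2), $CL'|z|\le\frac12c_\xi(z)+C'L'm_\xi(L')$. With $N=\max\{2,q\}$ we obtain
$$c_\xi(z)\le C(r/s)^NLm+2\big(\tau(R)-g_\xi(x)\big).\tag{2.5}$$
Insert this in (2.3), move $g_\xi(x)$ to the left, and take the supremum over $x$:
$$\tau(R')\le\frac{2C_0}{1+2C_0}\,\tau(R)+C\Big(\frac r{R-R'}\Big)^NLm.$$
The standard iteration lemma [Gi, Lemma 6.1] yields $\tau(3r/4)\le CLm$.

Now (2.5), with $R'=r/2$ and $R=3r/4$, gives $c_\xi(z)\le CLm$. Thus either $|z|\le m$ or $c_\xi(z)\le CL|z|$. In both cases $|z|\le Cm$, by (2.2). ∎

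## 3. Proof of Theorem 1

Take $x_0=0$. It is a density point of the closed set $F$, so $0\in F$. Put
$$\omega(r)=\sup_{B_r}\varphi-\inf_{B_r}\psi,$$
$$M(r)=\sup\{|y-x|:(x,y)\in\Gamma,\ x\in B_r\text{ or }y\in B_r\}.$$

**Step 1: $\omega(r)=o(r^p)$ and $M(r)=o(r)$.** Fix $N$ such that $c(e)\le c(z)$ whenever $N|e|\le|z|$. Let $\eta<1/(N+1)$ and $s=\eta r$. For small $r$, every point of $B_{2r}$ is within distance $s$ of $F$.

Since $\varphi=\psi$ on $F$, we have $|\varphi(f)-\varphi(f')|\le C|f-f'|^p$ for $f,f'\in F$. A chain of at most $C/\eta$ points of $F$, with steps of length at most $3s$, therefore gives
$$|\varphi(f)-\varphi(0)|\le C\eta^{p-1}r^p\qquad(f\in F\cap B_{2r}).$$

Let $x\in B_r$, $y\in\mathbb R^d$ and $z=y-x$. There is $f\in F\cap B_{2r}$ with $c(y-f)\le c(z)+Cs^p$. Indeed, if $|z|\le Ns$, take $|f-x|\le s$. Otherwise put $t=Ns/|z|$ and choose $f$ such that $e=x+tz-f$ has length at most $s$. Then
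$$c(y-f)\le(1-t)c(z)+t\,c(e/t)\le c(z).$$

It follows that
$$\psi(y)-c(y-x)\le\varphi(f)+Cs^p\le\varphi(0)+C\eta^{p-1}r^p.$$
Taking the supremum over $y$ bounds $\varphi(x)$ from above. The symmetric argument gives $\psi\ge\varphi(0)-C\eta^{p-1}r^p$ on $B_r$. As $\eta$ is arbitrary, $\omega(r)=o(r^p)$.

For small $r$, (2.1) with $t=r/|z|$ now excludes $0$-deviations with $|z|\ge r$ at points of $B_r$. With $t=1$ it then gives $c(z)\le\omega(2r)$. Hence $M(r)=o(r)$.

**Step 2: $\rho_0(0)=\rho_1(0)$.** Let $A\subset F\cap B_r$ be a Borel set on which both potentials are differentiable. A pair $(x,y)\in\Gamma$ has $x\in A$ if and only if $y\in A$. Hence $\rho_0=\rho_1$ a.e. on $F\cap B_r$, and by continuity also at $0$. So for small $r$, Lemma 2.1 applies in $B_r$ with $\delta=Cr^\alpha$.

**Step 3: decay.** In $B_r$ we have $|\nabla\varphi|\le CM(r)^{p-1}$, and $\nabla\varphi=0$ a.e. on $F$. Morrey's inequality with exponent $2d$, together with (2.3), gives
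$$\omega(r)\le CrM(r)^{p-1}\Big(\frac{|B_r\setminus F|}{|B_r|}\Big)^{1/(2d)}+CM(r)^p=o(1)\,rM(r)^{p-1}.$$
Apply Proposition 2.4 with $\xi=0$ and $L=\omega(r)/r+(\delta r)^{p-1}$. Since $m_0(L)=L^{1/(p-1)}$,
$$M(r/2)\le o(1)M(r)+Cr^{1+\alpha}.$$
For small $r$ the factor $o(1)$ is below $1/8$. Iteration gives $M(r)\le Cr^{1+\alpha}$. ∎

## 4. Proof of Theorem 2

From now on $c$ is the $p$-cost. In Lemmas 4.1–4.3 and Corollary 4.4, no regularity of the densities is assumed beyond what is stated.

Call $\beta\in(0,1)$ *admissible* if there are $\theta\in(0,1/8)$ and $\sigma\in(0,1)$ such that, for all $\xi$ and $L$, every $w\in W^{1,q}(B_1)$ with $|w|\le1$ and $|\operatorname{div}a_{\xi,L}(\nabla w)|\le\sigma$ satisfies
$$\operatorname*{osc}_{B_{2\theta}}\big(w-\nabla w(0)\cdot x\big)\le\tfrac12\theta^{1+\beta}.\tag{4.1}$$

**Lemma 4.1.** *The exponent $\beta_0/2$ is admissible. If $p<2$ and (H) holds, then $p-1$ is admissible.*

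*Proof.* The first claim follows from Lemma 2.2.

Under (H), the proof of that lemma gives a uniform $C^{1,\beta_1}$ estimate for solutions of $\operatorname{div}a_{\zeta,1}(\nabla w)=0$. The same estimate holds for the constant-coefficient equations $\operatorname{div}(Da(e)\nabla w)=0$ with $|e|=1$. Since $1+\beta_1>p$, we can fix $\theta$ so that the oscillation in (4.1) is at most $\theta^p/4$ for all solutions of these equations in $B_{1/2}$ with $|w|\le1$.

Suppose no $\sigma$ works, and take counterexamples $w_j$, with parameters $\zeta_j$ and $\sigma_j\to0$. By Lemma 2.2 a subsequence converges in $C^1(\overline B_{1/2})$. Along a further subsequence, $a_{\zeta_j,1}$ converges locally uniformly, either to some $a_{\zeta,1}$ or to a linear map $Da(e)$ with $|e|=1$. The limit of the $w_j$ contradicts the choice of $\theta$. ∎

**Lemma 4.2.** *Let $\beta$ be admissible. There are $\varepsilon_1\in(0,1)$ and $C_1$ with the following property. Assume $(\xi,L,\delta)$-flatness on $B_r$, and suppose that $m=m_\xi(L)$ satisfies*
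$$m\le\varepsilon_1r,\qquad\delta r\le\varepsilon_1m.$$
*Then the potentials are $(\xi',\theta^\beta L,\delta)$-flat on $B_{\theta r}$ for some $\xi'$ with $|\xi'-\xi|\le C_1L$.*

*Proof.* Take $v$ from Lemma 2.3 on $B_{r/2}$. By Proposition 2.4, $0\le v-\varphi\le CLm$. For a suitable constant $k$, the function $w(x)=(v_\xi(rx/2)-k)/(Lr)$ satisfies $|w|\le1$ and $|\operatorname{div}a_{\xi,2L}(\nabla w)|\le\varepsilon_1$.

Put $\xi'=\nabla v(0)$. Lemma 2.2 gives $|\xi'-\xi|\le C_1L$. If $\varepsilon_1\le\sigma$, then (4.1) gives
$$\operatorname*{osc}_{B_{\theta r}}\varphi_{\xi'}\le\tfrac12\theta^{1+\beta}Lr+CLm.$$

For $b'=a(\xi')$ and small $\varepsilon_1$ we have $|b'-b|\le Cm\le r/4$. Thus $B_{\theta r}(b')\subset B_{r/2}(b)$, and the differential inequalities are inherited.

If $z'$ is a $\xi'$-deviation at $x\in B_{\theta r}$, then $z'+b'-b$ is a $\xi$-deviation at $x$ or at $x+b'-b$. Proposition 2.4 gives $|z'|\le Cm$. Since $m_{\xi'}(L)\simeq m$, (2.2) and (2.3) yield $g_{\xi'}\le CLm$ on $B_{\theta r}$. Therefore, for small $\varepsilon_1$,
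$$\sup_{B_{\theta r}}\varphi_{\xi'}-\inf_{B_{\theta r}}\psi_{\xi'}\le\big(\tfrac12\theta^{1+\beta}+C\varepsilon_1\big)Lr\le\theta^{1+\beta}Lr.\qquad∎$$

Once the radius is comparable to $|b|$, the cost is nondegenerate and we can use the following result.

**Theorem ([OPR, Theorem 1.1]).** *Fix compact neighbourhoods $X,Y$ of $0\in\mathbb R^n$ and a cost $k\in C^{2,\alpha}(X\times Y)$. Assume that $\nabla_{xy}k(0,0)=-I$, that $\det\nabla_{xy}k\ne0$, and that $\nabla_xk(x,\cdot)$ and $\nabla_yk(\cdot,y)$ are injective. Let $\gamma$ be $k$-optimal between densities $f_0,f_1$ supported in $X,Y$, with $f_0(0)=f_1(0)=1$. Put*
$$\mathcal E=R^{-n-2}\int_{B_{4R}\times\mathbb R^n}|x-y|^2d\gamma+R^{2\alpha}\big([f_0]_\alpha^2+[f_1]_\alpha^2+[\nabla_{xy}k]_\alpha^2\big),$$
*with seminorms taken on the balls of radius $4R$. If $R$ and $\mathcal E$ are below a threshold depending only on $k$ on $X\times Y$, then over $B_R$ the plan is given by a map $S\in C^{1,\alpha}(B_R)$ with $R^{2\alpha}[DS]^2_\alpha\le C\mathcal E$.*

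**Lemma 4.3.** *For every $\eta>0$ there is $\varepsilon_2>0$ with the following property. Assume $(\xi,L,\delta)$-flatness on $B_r(x_0)$, with*
$$0<|b|\le r,\qquad\delta r\le m_\xi(L)\le\varepsilon_2|b|.$$
*Assume also that $|\rho_i-1|+|b|^\alpha[\rho_i]_\alpha\le\varepsilon_2$ on $B_{2|b|}(x_0)$. Then $T$ is $C^{1,\alpha}$ near $x_0$, $T(x_0)\ne x_0$, and $|DT(x_0)-I|\le\eta$.*

*Proof.* By translation, rotation and scaling, assume $x_0=0$ and $b=e_1$. By Proposition 2.4, all $\xi$-deviations at points of $B_{1/2}$ have length at most $C\varepsilon_2$.

Restrict $\pi$ to $x\in B_{1/4}$ and translate the target by $-e_1$. The resulting plan is supported in $\overline B_{1/3}\times\overline B_{1/3}$ and is optimal for the smooth cost $c(e_1+y-x)$. In $B_{1/8}$ its marginals equal $\rho_0$ and $\rho_1(e_1+\cdot)$.

To equalize the densities at the origin while keeping the cost fixed, we add one variable. Take the product with the one-dimensional plan induced by
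$$t\mapsto\frac{\rho_1(e_1)}{\rho_0(0)}\,t,\qquad t\in[-1,1],$$
from Lebesgue measure. The product is optimal for the sum of our cost and $|t'-t|^2/2$. Both of its marginals equal $\rho_0(0)$ at the origin.

Apply $D^2c(e_1)^{1/2}$ to $x$ and $y$, and multiply the plan by a constant. We are now in the setting of the quoted theorem, in dimension $d+1$, with one fixed cost. Choose first $R$ and then $\varepsilon_2$ small. We obtain $[DT]_\alpha\le C$ on a fixed ball around $0$. Interpolation with $|T-\mathrm{id}-e_1|\le C\varepsilon_2$ proves the claim. ∎

### Proof of Theorem 2(b)

Every $x\in B_3$ belongs to a pair $(x,y)\in\operatorname{spt}\pi$ with $|y-x|\le\varepsilon$. For such a pair and any $x'$,
$$\varphi(x')-\varphi(x)\ge c(y-x)-c(y-x').$$
It follows that $\varphi$ is $C\varepsilon^{p-1}$-Lipschitz on $B_3$. The same is true of $\psi$. For $x\in B_2$ we then have $\varphi(x)-\psi(x)\le\psi(y)-\psi(x)\le C\varepsilon^p$. Lemma 2.1 applies in $B_3$ with $\delta=3\varepsilon$.

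Fix $x_0\in B_1$ and use the admissible exponent $\beta=p-1$. We choose first a small $\kappa>0$, and then $\varepsilon$ small depending on $\kappa$. Put
$$r_j=\theta^j,\qquad L_j=\kappa r_j^{p-1},\qquad\xi_0=0.$$
The potentials are $(\xi_0,L_0,\delta)$-flat on $B_{r_0}(x_0)$.

Suppose they are $(\xi_j,L_j,\delta)$-flat on $B_{r_j}(x_0)$, and that $b_j=a(\xi_j)$ satisfies $|b_j|\le r_j$. Since $q>2$,
$$\kappa^{q-1}r_j\le m_{\xi_j}(L_j)\le2^{q-2}\kappa r_j.\tag{4.2}$$
So Lemma 4.2 applies and produces $\xi_{j+1}$. We continue as long as $|b_j|\le r_j$.

If the process never stops, Proposition 2.4 gives $|y-x_0|\le Cr_j$ for all $j$ and all $(x_0,y)\in\Gamma$. Hence $y=x_0$.

Otherwise let $j$ be the first index with $|b_{j+1}|>r_{j+1}$. For small $\kappa$,
$$|\xi_j|\ge(\theta^{p-1}-C_1\kappa)r_j^{p-1}\ge(\theta r_j/2)^{p-1}.$$
Thus $\theta r_j/2\le|b_j|\le r_j$. By (4.2), Lemma 4.3 applies on $B_{r_j}(x_0)$.

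In both cases $\Gamma$ contains exactly one pair over $x_0$. Since $\Gamma$ is closed and deviations are locally bounded, $u=T-\mathrm{id}$ is continuous on $B_1$. On the open set $\{u\ne0\}$ it is locally $C^{1,\alpha}$, with $|Du|\le\eta$. Integrating along a segment, up to the first zero of $u$ and from the last one, shows that $u$ is $\eta$-Lipschitz. ∎

### Proof of Theorem 2(a)

Let $x_0\in\Omega_0$ be a density point of $\{T=\mathrm{id}\}$. By Steps 1 and 2 of Section 3, part (b) applies with $\eta=1/2$ after rescaling a small ball around $x_0$ and dividing the densities by $\rho_0(x_0)$.

These balls, together with the open set given by [GK], form an open set $X''\subset\Omega_0$ of full measure. On it, $T$ is locally bi-Lipschitz, and locally $C^{1,\alpha}$ away from its fixed points. The set $X'=X''\cap T^{-1}(\Omega_1)$ is also open and of full measure.

The map $T$ is open on $X'$. It is also injective there: otherwise two disjoint balls would have overlapping bi-Lipschitz images, contradicting injectivity outside a null set. Finally, $Y'=T(X')$ carries all the mass of $\rho_1$. ∎

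We also need a consequence of the same iteration that holds for every $p>1$.

**Corollary 4.4.** *There is $\kappa>0$ with the following property. Assume $(\xi,L,0)$-flatness on $B_r(x_0)$, with $0<L\le\kappa|\xi|$ and $|b|\le r$. If $\rho_0=\rho_1=1$ on $B_{2r}(x_0)$, then $T$ is continuous near $x_0$.*

*Proof.* Iterate Lemma 4.2 with $\beta=\beta_0/2$, $r_j=\theta^jr$ and $L_j=\theta^{j\beta}L$, as long as $|b_j|\le r_j$. Inductively, $|\xi_j-\xi|\le CL\le|\xi|/2$. Hence $m_{\xi_j}(L_j)\le C\kappa|b_j|$, and the lemma does apply. Since $|b_j|\simeq|b|>0$, the process stops. Apply Lemma 4.3 at the last index with $|b_j|\le r_j$. ∎

## 5. A discontinuous map for $p>2$

In Sections 5 and 6 we work in the plane. A **block** consists of continuous functions $\varphi,\psi$, a smooth positive function $\rho$, and a Borel map $T$, such that:

- $\varphi$, $\psi$, $\rho-1$ and $T-\mathrm{id}$ have compact support;
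- $T_\#(\rho\,dx)=dx$;
- $\psi(y)-\varphi(x)\le c(y-x)$ for all $x,y$, with equality at $y=T(x)$ for a.e. $x$.

**Proposition 5.1.** *Let $p>2$. There is a sequence of blocks, supported in a fixed disc, with $\rho\to1$ in $C^\infty$, whose maps have no continuous representative.*

We need two lemmas. The first is a $p$-cost analogue of the Lewy–Minty change of variables.

**Lemma 5.2.** *Let $p>2$ and let $\pi$ be an optimal plan in the plane. Suppose that on an open set $O$ the potentials are bounded and $\rho_0=\rho_1=1$. Let $T$ be continuous on an open set $U\subset O$, with $T(U)\subset O$. Then $N=(\mathrm{id}+T)/2$ is a homeomorphism of $U$ onto an open set $W$. The functions*
$$V=(T-\mathrm{id})\circ N^{-1},\qquad h=\varphi\circ N^{-1}+\tfrac12c(V)$$
*satisfy $V=a(\nabla h)$ and $\Delta_qh=0$ in $W$. Moreover, $|\det DV|\le4$ on $\{V\ne0\}$.*

*Proof.* As in Lemma 2.1, $N$ is injective. By invariance of domain it is a homeomorphism onto an open set.

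Put $\tilde c(z)=c(2z)/2$, so that $c(z+z')\le\tilde c(z)+\tilde c(z')$. If $\mu\in W$ is the midpoint of $(x,y)=(x,T(x))$, then
$$h(\mu)=\varphi(x)+\tilde c(\mu-x)=\psi(y)-\tilde c(y-\mu).$$
Using these identities at another point $\mu'\in W$, we find
$$\psi(y)-\tilde c(y-\mu')\le h(\mu')\le\varphi(x)+\tilde c(\mu'-x),$$
with equality at $\mu'=\mu$. Since $c\in C^2$, it follows that $h\in C^{1,1}_{\rm loc}(W)$, that $\nabla h=\nabla c(V)$, and that
$$-2D^2c(V)\le D^2h\le2D^2c(V)\quad\text{a.e.}$$
On $\{V\ne0\}$, the field $V$ is therefore locally Lipschitz, and $DV=D^2c(V)^{-1}D^2h$ has real eigenvalues in $[-2,2]$. In particular $|\det DV|\le4$.

On this set, the maps $X=\mathrm{id}-V/2=N^{-1}$ and $Y=\mathrm{id}+V/2=T\circ X$ have nonnegative Jacobians. The map $X$ is injective, and almost every $y\in O$ occurs in only one pair of $\Gamma$. For compact $A\subset\{V\ne0\}$, the marginal conditions thus give $|X(A)|=|Y(A)|$, and the area formula gives $\int_A\det DX=\int_A\det DY$. In two dimensions,
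$$\det DY-\det DX=\operatorname{div}V.$$
So $h$ is $q$-harmonic, and hence smooth, on $\{\nabla h\ne0\}$.

By [JLM], a continuous function is $q$-harmonic if it satisfies the viscosity inequalities for all test functions with nonzero gradient at the contact point. Since $h\in C^1$, all such contact points lie in $\{\nabla h\neq0\}$. Hence $\Delta_qh=0$ in $W$. ∎

The second lemma uses the classical hodograph method; see [Ar, IM].

**Lemma 5.3.** *Let $1<q<2$.*

*(a) There is a $q$-harmonic function $h_0$ on $\mathbb R^2$, homogeneous of degree greater than $1$, which is smooth with $\nabla h_0\ne0$ away from $0$. The field $\nabla h_0$ has winding number $-1$ around $0$, and $V_0=a(\nabla h_0)$ is homogeneous of a degree in $(0,1)$.*

*(b) Let $h$ be $q$-harmonic near $\overline B_1$. Suppose that $\nabla h\ne0$ on $\partial B_1$, with winding number $-1$. Then $\det D(a(\nabla h))$ is unbounded on $B_1\cap\{\nabla h\ne0\}$.*

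*Proof.* If $\nabla G$ is the inverse of $\nabla h$, the equation $\operatorname{tr}(Da(\nabla h)D^2h)=0$ becomes, in polar coordinates $\xi=te^{i\vartheta}$,
$$G_{tt}+(q-1)\big(t^{-1}G_t+t^{-2}G_{\vartheta\vartheta}\big)=0.\tag{5.1}$$
The function $t^\ell e^{in\vartheta}$ solves (5.1) if and only if $\ell^2+(q-2)\ell=(q-1)n^2$. Let $\lambda$ be the positive root for $n=2$. Since
$$q^2+(q-2)q-4(q-1)=2(q-1)(q-2)<0,$$
we have $\lambda>q$.

(a) Take $G=t^\lambda\cos2\vartheta$. Then
$$\det D^2G=-\frac{G_{tt}^2}{q-1}-\big((G_\vartheta/t)_t\big)^2<0,$$
$$\nabla G=t^{\lambda-1}e^{i\vartheta}(\lambda\cos2\vartheta-2i\sin2\vartheta).$$
So $\nabla G$ is a homogeneous local diffeomorphism of the punctured plane with winding number $-1$, and hence a diffeomorphism. Put $h_0=(\lambda-1)G\circ(\nabla G)^{-1}$. Then $\nabla h_0=(\nabla G)^{-1}$, and $V_0$ is homogeneous of degree $(q-1)/(\lambda-1)$. The equation $\operatorname{div}V_0=0$ extends across $0$ because $V_0$ is continuous.

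(b) The complex gradient $h_{x_1}-ih_{x_2}$ is quasiregular [Ma, IM], and it has winding number $1$ on $\partial B_1$. By the Stoïlow factorization and the argument principle, it has exactly one zero in $B_1$, and it is quasiconformal near that zero. Translate the zero to the origin.

The local inverse of $\nabla h$ is continuous, lies in $W^{1,2}_{\rm loc}$, and has the symmetric differential $(D^2h)^{-1}$ a.e. It is therefore of the form $\nabla G$, with $G\in C^1\cap W^{2,2}_{\rm loc}$ and $G(\xi)=o(|\xi|)$. The function $G$ solves (5.1), so it is smooth away from $0$.

Expand $G$ in a Fourier series in $\vartheta$. The exponents $\ell$ are $0$ and $2-q$ for $n=0$, and $1$ and $1-q$ for $|n|=1$. For $|n|\ge2$, one exponent is negative and the other is at least $\lambda$. Since $G=o(t)$, only exponents $\ell\ge\lambda$ occur. Parseval's identity and interior estimates on annuli give $|\nabla G(\xi)|\le C|\xi|^{\lambda-1}$.

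Consequently, for small $t$, the image of $B_{Ct^{\lambda-1}}$ under $a(\nabla h)$ contains $B_{t^{q-1}}$. Since $\lambda>q$, the area formula shows that the Jacobian is unbounded. ∎

### Proof of Proposition 5.1

Throughout, $\varepsilon>0$ is small, and limits are taken as $\varepsilon\to0$.

**Step 1: an area-preserving optimal map close to $\mathrm{id}+\varepsilon V_0$.** Write $V_0=\nabla^\perp w_0$ with $w_0(0)=0$. The flow $\Phi_t$ of $V_0$ preserves $w_0$, and $V_0$ grows sublinearly. So the flow is globally defined and area preserving on $\{w_0\ne0\}$, a set of full measure. Moreover $(\Phi_\varepsilon-\mathrm{id})/\varepsilon\to V_0$ uniformly on bounded sets.

Let $T$ be the optimal map from Lebesgue measure on $B_5$ to Lebesgue measure on $\Phi_\varepsilon(B_5)$. Up to null sets, $B_4\subset\Phi_\varepsilon(B_5)\subset B_6$. The supports are bounded, so the potentials $\varphi,\psi$ are Lipschitz on $B_4$.

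Put $U_\varepsilon=(T-\mathrm{id})/\varepsilon$. Optimality gives
$$\int_{B_5}c(U_\varepsilon)\le\int_{B_5}c(V_0)+o(1).$$
In particular, $U_\varepsilon$ is bounded in $L^p$. The identity $\int_{B_5}h_0\circ T=\int_{B_5}h_0\circ\Phi_\varepsilon$ gives
$$\int_{B_5}U_\varepsilon\cdot\int_0^1\nabla h_0(x+t\varepsilon U_\varepsilon)\,dt\,dx\longrightarrow\int_{B_5}V_0\cdot\nabla h_0.$$
The inner integral tends to $\nabla h_0=\nabla c(V_0)$ in $L^q$. Since $p>2$, we deduce
$$\int_{B_5}|U_\varepsilon-V_0|^p\le C\int_{B_5}\big[c(U_\varepsilon)-c(V_0)-\nabla c(V_0)\cdot(U_\varepsilon-V_0)\big]\longrightarrow0.$$
After adding a common constant to the potentials, it follows that $\varepsilon^{1-p}\varphi\to h_0$ in $W^{1,q}(B_4)$.

We also have $\int_{B_4}(|\nabla\varphi|^q+|\nabla\psi|^q)\le C\varepsilon^p$. By (2.3), $\int_{B_4}(\varphi-\psi)\le C\varepsilon^p$. Poincaré's inequality then bounds both potentials in $L^q(B_4)$ by $C\varepsilon^{p-1}$.

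By Lemma 2.1, $\varphi$ and $-\psi$ are $q$-subharmonic in $B_4$. The local maximum principle [HKM, Theorem 3.34] gives
$$\sup_{B_3}\varphi-\inf_{B_3}\psi\le C\varepsilon^{p-1}.$$
By Proposition 2.4, all $0$-deviations at points of $B_2$ are $O(\varepsilon)$, and $\varphi-\psi=O(\varepsilon^p)$ there. So the potentials are $C\varepsilon^{p-1}$-Lipschitz in $B_2$, and
$$\varepsilon^{1-p}\varphi\to h_0,\qquad\varepsilon^{1-p}\psi\to h_0\qquad\text{uniformly in }B_2.\tag{5.2}$$

**Step 2: $T$ is smooth on an annulus.** Let $1/4\le|x_0|\le3/2$ and $\xi=\varepsilon^{p-1}\nabla h_0(x_0)$, so that $b=\varepsilon V_0(x_0)$. By (5.2), for $r<1/8$,
$$\sup_{B_r(x_0)}\varphi_\xi-\inf_{B_r(x_0)}\psi_\xi\le\varepsilon^{p-1}(Cr^2+o(1)).$$
Choose first $r$ and then $\varepsilon$ small, uniformly in $x_0$, so that the right side is at most $\kappa|\xi|r$. Corollary 4.4 shows that $T$ is continuous on $\{1/4<|x|<3/2\}$.

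Apply Lemma 5.2 on this annulus. Since $N-\mathrm{id}=O(\varepsilon)$, Brouwer's theorem shows that $W\supset\{1/3<|x|<4/3\}$. On the latter set, the $q$-harmonic functions $\varepsilon^{1-p}h$ converge uniformly to $h_0$. They converge in $C^1_{\rm loc}$ by Lemma 2.2, and then in $C^\infty_{\rm loc}$ by Schauder estimates, because $\nabla h_0\ne0$.

Since $T=(\mathrm{id}+V/2)\circ(\mathrm{id}-V/2)^{-1}$, we obtain
$$\varepsilon^{1-p}\varphi\to h_0\ \text{ in }C^\infty\quad\text{and}\quad\det DT=1\qquad\text{on }\{1/2\le|x|\le1\}.\tag{5.3}$$

**Step 3: $T$ has no continuous representative in $B_{1/2}$.** Otherwise Lemma 5.2 applies with $U=B_{3/2}$. It gives a $q$-harmonic function $h$ near $\overline B_1$ with $|\det D(a(\nabla h))|\le4$ off the critical set. By Step 2, $\nabla h$ has winding number $-1$ on $\partial B_1$. This contradicts Lemma 5.3(b).

**Step 4: a compactly supported version of $h_0$.** We construct $h_*\in C_c^1(\mathbb R^2)$ such that $h_*=h_0$ on $B_2$ and $a(\nabla h_*)$ is smooth away from $0$.

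In polar coordinates write $h_0=r^\nu\Theta(\vartheta)$. The functions $\Theta$ and $\Theta'$ have no common zero. Let $R$ be smooth and positive on $(0,4)$, equal to $r^\nu$ on $[0,2]$, equal to $e^{-1/(4-r)}$ just below $4$, and zero for $r\ge4$. Put $h_1=R\Theta$.

Just below $r=4$, the vector $\nabla h_1/R$ is bounded away from zero. It and its derivatives grow at most like powers of $1/(4-r)$. Hence $a(\nabla h_1)=R^{q-1}a(\nabla h_1/R)$ is smooth across $r=4$.

At a critical point of $h_1$ with $0<r<4$ we have $\Theta'=0$ and $R'=0$. So there is $t_0>0$ with $|h_1|\ge t_0$ at all such points. Choose $0\le\chi\in C_c^\infty(-t_0,t_0)$ equal to $1$ near $0$, and set
$$h_*=\int_0^{h_1}\chi(t)^{p-1}dt.$$
Then $a(\nabla h_*)=\chi(h_1)a(\nabla h_1)$ is smooth away from $0$, and $h_*=h_0$ near $0$. A homogeneous rescaling gives $h_*=h_0$ on $B_2$.

**Step 5: gluing.** Take $\chi_1\in C_c^\infty(B_{0.9})$ equal to $1$ on $B_{0.8}$. Define
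$$\hat\varphi=\chi_1\varphi+(1-\chi_1)\varepsilon^{p-1}h_*,\qquad\hat T=\mathrm{id}+a(\nabla\hat\varphi),$$
$$\hat\psi(y)=\min_x\{\hat\varphi(x)+c(y-x)\}.$$
By (5.3) and Step 4, $(\hat T-\mathrm{id})/\varepsilon\to a(\nabla h_*)$ in every $C^k$ norm on $E=\{|x|>1/2\}$. So $\hat T|_E$ is a diffeomorphism onto its image.

Put $\rho=1$ on $B_{0.8}$ and $\rho=\det D\hat T$ on $E$. These definitions agree on the overlap by (5.3), and $\rho\to1$ in $C^\infty$.

The function $\hat\varphi$ is $C\varepsilon^{p-1}$-Lipschitz, so every minimizer defining $\hat\psi(y)$ lies within $C\varepsilon$ of $y$. In particular, $\hat\psi$ is continuous and supported in a fixed disc. We identify the minimizers in two overlapping regions.

- If $|y|<0.7$, they are the minimizers of $\varphi+c(y-\cdot)$. Indeed, by Step 1 those also lie within $C\varepsilon$ of $y$, where $\hat\varphi=\varphi$.
- If $|y|>0.6$, a minimizer $x$ lies in $E$ and satisfies $\hat T(x)=y$. It is therefore the unique preimage of $y$ in $E$.

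Thus almost every $x$ is a minimizer for $y=\hat T(x)$.

For Borel $A\subset B_{0.7}$ we have $\hat T^{-1}(A)=T^{-1}(A)\subset B_{0.8}$ up to null sets, so $\int_{\hat T^{-1}(A)}\rho=|A|$. For $A\subset\mathbb R^2\setminus B_{0.7}$, the same identity follows by changing variables in $E$.

Hence $(\hat\varphi,\hat\psi,\rho,\hat T)$ is a block. Its map equals $T$ on $B_{1/2}$, so by Step 3 it has no continuous representative. ∎

## 6. A map that is not $C^1$, for $p<2$

**Proposition 6.1.** *Let $1<p<2$. There is a sequence of blocks, supported in a fixed disc, with $\rho\to1$ in $C^\infty$, whose maps are Lipschitz but not $C^1$.*

*Proof.* Let $\Omega$ be a disc with two disjoint closed discs removed from its interior. Let $h\in W_0^{1,q}(\Omega)$ solve $\Delta_qh=1$, and put $V=a(\nabla h)$.

By [Li], $h\in C^1(\overline\Omega)$. Comparison with radial solutions on interior discs shows that $h<0$ in $\Omega$ and that $V$ is a positive multiple of the outer normal on $\partial\Omega$. Thus $Z=\{V=0\}$ is a compact subset of $\Omega$. The field $V$ is smooth in $\Omega\setminus Z$.

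**Step 1: $V$ is locally Lipschitz.** In the plane, solutions with bounded $q$-Laplacian, $q>2$, are locally $C^{1,1/(q-1)}$ [ATU, Theorem 1]. Here $1/(q-1)=p-1$.

Let $x_0$ range over a compact subset of $\Omega$, with $\mu=|\nabla h(x_0)|>0$. Put $r=\kappa\mu^{q-1}$ for a small fixed $\kappa$. The functions
$$H(x)=\frac{h(x_0+rx)-h(x_0)}{r\mu}$$
are bounded in $C^{1,p-1}(B_1)$ and satisfy $1/2\le|\nabla H|\le3/2$ and $\Delta_qH=\kappa$. Schauder estimates give $|D^2H(0)|\le C$, so $|DV(x_0)|\le C/\kappa$. A continuous field whose derivative is locally bounded off its zero set is locally Lipschitz.

**Step 2: $V\notin C^1(\Omega)$.** Suppose otherwise. Let $z\in Z$ and $A=DV(z)$, so that $\operatorname{tr}A=1$. The field $x\mapsto\nabla c(Ax)$ is a gradient, since it is the locally uniform limit of $r^{1-p}\nabla h(z+rx)$ as $r\to0$.

If $A$ is invertible, then $(I+(p-2)e\otimes e)A$ is symmetric for every unit vector $e$. Adding this relation for $e$ and $e^\perp$ shows that $A$ is symmetric. As $p\neq2$, every $e$ is then an eigenvector. So $A=I/2$, and $z$ is an isolated zero of index $1$.

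Otherwise $A=e\otimes f$, with $|e|=1$ and $e\cdot f=1$. The field $|f\cdot x|^{p-2}(f\cdot x)e$ is a gradient only if $f=e$. We claim that $Z$ is then a $C^1$ curve near $z$.

Choose coordinates with $z=0$ and $e=e_1$. Where $V\ne0$, put $n=V/|V|$. The matrix
$$D^2h=|V|^{p-2}\big(I+(p-2)n\otimes n\big)DV$$
is symmetric, and $DV\to e_1\otimes e_1$ as $x\to0$. Hence $n_1n_2\to0$. So in a small square $[-r,r]^2$, the equality $|V_1|=|V_2|$ occurs only where $V=0$.

For small $r$ we also have $\partial_1V_1>0$ in the square, $V_1<0$ on its left side, and $V_1>|V_2|$ on its right side. Thus $\{V_1=0\}$ is a $C^1$ graph over the $x_2$-axis. By continuity along horizontal segments, $V_1>|V_2|$ everywhere to the right of this graph. Therefore $V_2=0$ on the graph, which proves the claim.

By compactness, $Z$ consists of finitely many zeros of index $1$ and finitely many disjoint $C^1$ Jordan curves. Along such a curve $\gamma(s)$ we have $DV=e(s)\otimes e(s)$, where $e(s)$ is the unit normal. For a transversal $C^1$ field $P(s)$,
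$$V(\gamma(s)+tP(s))=t\,(P(s)\cdot e(s))\,e(s)+o(t),$$
uniformly in $s$. So $V$ has the same winding number along the two sides of a thin tubular neighbourhood, and the curve contributes $0$ to the degree.

It follows that $\deg(V,\Omega,0)\ge0$. But $V$ points outward on $\partial\Omega$, so this degree equals the Euler characteristic of $\Omega$, which is $-1$. This is a contradiction.

**Step 3: the blocks.** Choose $\tau>0$ with $Z\subset\{h<-3\tau\}$. Take a smooth $\chi\ge0$ equal to $1$ on $(-\infty,-2\tau]$ and to $0$ on $[-\tau,\infty)$. Put
$$h_*=-\int_h^0\chi(t)^{p-1}dt,\qquad V_*=a(\nabla h_*)=\chi(h)V,$$
extended by zero outside $\Omega$. The field $V_*$ is Lipschitz and smooth off $Z$, but it is not $C^1$.

For small $s>0$ let $s'=s/(1-s)$, and define bi-Lipschitz homeomorphisms of the plane by
$$X=\mathrm{id}-sV_*,\qquad Y=\mathrm{id}+s'V_*,\qquad T=Y\circ X^{-1}.$$
Define $\rho$ by $\rho\circ X=\det DY/\det DX$. Then $T_\#(\rho\,dx)=dx$.

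Almost everywhere on $\{h<-2\tau\}$ we have $\operatorname{div}V_*=1$, and therefore
$$\frac{\det DY}{\det DX}=\frac{1+s'+s'^2\det DV_*}{1-s+s^2\det DV_*}=\frac1{(1-s)^2}.$$
Outside $\{h<-3\tau\}$, all derivatives of $V_*$ are bounded. Hence $\rho$ is smooth, and $\rho\to1$ in $C^\infty$ as $s\to0$.

Define $\varphi$ by
$$\varphi\circ X=(s+s')^{p-1}\big(h_*-s\,c(V_*)\big).$$
Since $\nabla h_*=\nabla c(V_*)$, the chain rule gives $\nabla\varphi=\nabla c(T-\mathrm{id})$ a.e. Thus $\varphi\in C^1_c$. Every minimizer in $\psi(y)=\min_x\{\varphi(x)+c(y-x)\}$ satisfies $T(x)=y$, and so equals $T^{-1}(y)$. Hence $(\varphi,\psi,\rho,T)$ is a block.

If $T$ were $C^1$, the bi-Lipschitz map $X^{-1}=\mathrm{id}+\frac s{s+s'}(T-\mathrm{id})$ would be $C^1$. Then $X$, and with it $V_*$, would be $C^1$, contradicting Step 2. ∎

## 7. Proof of Theorem 3

Enumerate those members of a countable base of $(0,1)^2$ that meet $K$. Inside the $j$th one, choose an open disc $D_j$ whose closure misses $K$ and the closures of the earlier discs. This is possible because $K$ is closed and nowhere dense. Every open set meeting $K$ then contains some $D_j$.

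Blocks are preserved by translations and by the scaling
$$(\varphi,\psi,\rho,T)\mapsto\big(r^p\varphi(\cdot/r),\ r^p\psi(\cdot/r),\ \rho(\cdot/r),\ rT(\cdot/r)\big).$$
Let $\varepsilon'>0$. By Proposition 5.1 or 6.1, there is a block $(\varphi_j,\psi_j,\rho^{(j)},T_j)$, compactly supported in $D_j$, with the stated irregularity and with
$$\|\rho^{(j)}-1\|_{C^{k+j}}\le2^{-j}\varepsilon'.$$
Define
$$\varphi=\sum_j\varphi_j,\qquad\psi=\sum_j\psi_j,$$
$$\rho=1+\sum_j(\rho^{(j)}-1),\qquad T=\mathrm{id}+\sum_j(T_j-\mathrm{id}).$$
Then $\rho$ is smooth and positive, and $\|\rho-1\|_{C^k}\le\varepsilon'$. The push-forward condition forces $T_j$ to map almost all of $D_j$ into $D_j$. So $T_\#(\rho\,dx)=dx$, and $\psi(T(x))-\varphi(x)=c(T(x)-x)$ for a.e. $x$.

We check that $\psi(y)-\varphi(x)\le c(y-x)$ for all $x,y$. This is clear if both points lie in the same $D_j$. Otherwise the segment $[x,y]$ contains a point $z$ outside all the discs. Every $\varphi_j$ and $\psi_j$ vanishes at $z$, so $-\varphi(x)\le c(z-x)$ and $\psi(y)\le c(y-z)$. Hence
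$$\psi(y)-\varphi(x)\le c(y-z)+c(z-x)\le c(y-x).$$

Take $0\le f\in C_c^\infty(\mathbb R^2)$ equal to $1$ on $[0,1]^2$. The map $T$ transports $\rho f$ to $f$. Its plan is concentrated on a $c$-cyclically monotone set, so $T$ is the unique optimal map [GM]. Since every open set meeting $K$ contains some $D_j$, this proves the theorem for $d=2$.

For $d>2$, write $x=(x',x'')\in\mathbb R^2\times\mathbb R^{d-2}$. Take $0\le g\in C_c^\infty(\mathbb R^{d-2})$ equal to $1$ near $[0,1]^{d-2}$, and put
$$\rho_1(x)=f(x')g(x''),\qquad\rho_0(x)=\rho(x')\rho_1(x).$$
Projecting a plan onto the first two coordinates does not increase its cost. So $(x',x'')\mapsto(T(x'),x'')$ is the optimal map.

By Fubini's theorem, a continuous (respectively $C^1$) representative of this map on an open set meeting $K\times[0,1]^{d-2}$ would give one for some $T_j$. This is impossible. Taking $\varepsilon'$ small gives $\|\rho_0-\rho_1\|_{C^k}\le\varepsilon$. ∎
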